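\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\fX}{\mathfrak X}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\sO}{\mathscr O}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bC}{\mathbf C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bZ}{\mathbf Z}
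\newcommand{\bF}{\mathbf F}
\newcommand{\tk}{{\widetilde k}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dv}{div}

\title[Optimal lifting theorems]{On optimal lifting theorems in non-archimedean analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubler and Rabinoff showed that a subvariety $W$ of the special fiber of an affine formal model is a component of the reduction of a closed analytic subspace. We extend this to all formal models of an affinoid space, and for affine models we give the optimal bound for the number of other components. For a smooth affine model of relative dimension $n$, we prove that the other components can be avoided for all $W$ of dimension $d$ if and only if $d\leq 2$, or $d\geq n-1$, or the ground field has equal characteristic. The tools are deformations of resolutions, a local Lefschetz theorem and Hodge theory.
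\end{abstract}

\keywords{Berkovich spaces, formal models, lifting to characteristic zero}
\subjclass{Primary 14G22; Secondary 14B07, 14F20, 14G17}

\maketitle

\section{Introduction}

In Arakelov geometry, the positivity of a metric at a non-Archimedean place is read off from a model. Following Zhang \cite{Zha}, one asks that the model line bundle has nonnegative degree on the proper curves in the special fiber. To compare this with analytic notions of positivity, one has to move subvarieties from the special fiber to the generic fiber. This was done by Gubler and K\"unnemann \cite[Theorem 4.1]{GK} for schemes over a valuation ring, and by Gubler and Rabinoff \cite{GR} for formal schemes.

Let $k$ be a complete, non-trivially valued non-Archimedean field with valuation ring $k^\circ$ and residue field $\tk$. Let $\fX$ be a formal model of a strictly $k$-affinoid space $X$, with reduction map $\red\colon X\to\fX_s$, and let $W\subset\fX_s$ be a closed subvariety of dimension $d$. We call an irreducible $d$-dimensional Zariski-closed subspace $Y\subset X$ a \emph{lift} of $W$ if $W$ is an irreducible component of $\red(Y)$. We call it an \emph{exact lift} if $\red(Y)=W$ as sets.

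The affine lifting theorem \cite[Theorems 1.1 and 3.1]{GR} says that a lift exists if $\fX$ is affine. It gives no information about the other components of $\red(Y)$. In this paper, we remove the hypothesis on $\fX$, and for affine $\fX$ we determine how many other components are needed. The main result is Theorem~\ref{intro-exact}, which decides for smooth affine models, in all dimensions and over all fields $k$, whether they can always be avoided.

\subsection*{Global lifting}
For models which are not affine, the local lifting theorem \cite[Theorem 4.1]{GR}, whose proof is due to Ducros, gives a lift in a neighborhood of some point. If the generic fiber is affinoid, then no localization is necessary.

\begin{thm}\label{intro-global}
Let $\fX$ be any formal model of a strictly $k$-affinoid space. Then every closed subvariety of $\fX_s$ has a lift.
\end{thm}

We prove a version for analytic domains in Theorem~\ref{global}. It follows that semipositivity of a piecewise linear function on an affinoid space can be tested on the Zariski-closed curves of the whole space (Corollary~\ref{curves}). This sharpens \cite[Theorem 5.3]{GR}.

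\subsection*{The number of components}
For affine models, there is a bound for the other components which is independent of $W$.

\begin{thm}\label{intro-count}
Let $\fX$ be an affine formal model of a strictly $k$-affinoid space of pure dimension $n$, and let $r$ be the number of geometric irreducible components of $\fX_s$. Then every closed subvariety $W\subset\fX_s$ has a lift $Y$ such that $\red(Y)$ has at most $r$ irreducible components besides $W$. If $\tk$ is infinite, then this bound is optimal for every $r\geq1$ and every value of $\dim(W)$ between $1$ and $n-1$.
\end{thm}

This is proved in Proposition~\ref{count} and Example~\ref{sharp}.

\subsection*{Exact lifting}
The models in Example~\ref{sharp} are singular. For smooth models, such as the standard model of the unit polydisc, one may hope for exact lifts. Here the answer is as follows.

\begin{thm}\label{intro-exact}
Let $\fX$ be a nonempty smooth affine formal $k^\circ$-scheme of pure relative dimension $n$, and let $0\leq d\leq n$. The following conditions are equivalent.
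\begin{enumerate}
\item Every $d$-dimensional closed subvariety of $\fX_s$ has an exact lift.
\item We have $\operatorname{char}(k)=\operatorname{char}(\tk)$, or $d\leq2$, or $d\geq n-1$.
\end{enumerate}
\end{thm}

The subvarieties may have arbitrary singularities, and the valuation need not be discrete. The two implications are shown in Theorems~\ref{exact} and~\ref{failure}. If (2) fails and $\fX_s$ is geometrically irreducible, then by Theorem~\ref{intro-count} one additional component is always enough. The same arguments locate the obstruction.

\begin{thm}\label{intro-codim}
Let $\fX$ be a smooth affine formal $k^\circ$-scheme and let $W\subset\fX_s$ be a closed subvariety. Every point of $W$ outside a closed subset of codimension at least three in $W$ has an affine formal open neighborhood $\fU$ such that $W\cap\fU_s$ has an exact lift to $\fU_\eta$. In mixed characteristic, three cannot be replaced by four.
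\end{thm}

To lift a surface, we deform a resolution together with its exceptional divisor, as in Wahl's theory of equisingular deformations \cite{Wah}. Functions need not extend to such a deformation, but high $p$-th powers of them do, and this suffices.

\subsection*{Obstructions in mixed characteristic}
Serre \cite{Ser} found projective varieties which do not lift to characteristic zero, and Hochster \cite{Hoc} found modules which answer Grothendieck's lifting question negatively. An exact lift may have any non-reduced structure on its special fiber, so it is much harder to exclude. In this respect it resembles the Serre lifts of KC and Soto Levins \cite{KS}. The closest earlier result is due to van Dobben de Bruyn \cite{vDdB}, who constructed a projective surface which is not dominated by any smooth proper variety that lifts. In our problem the varieties are affine, their covers are singular and non-reduced, and a lift might smooth the singularities.

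Our example is a cone over a branched cover of a supersingular abelian surface. We show that a lift of the cone must have a singular point whose resolution contains a projective surface, and that this surface inherits cup product relations which are impossible in characteristic zero. The idea of combining supersingular endomorphisms with maps to curves of higher genus comes from \cite{vDdB}. Cup products were used by Popescu-Pampu \cite{PP} to obstruct smoothings of cones over complex abelian varieties, and by Hu and Zhang \cite{HZ} to obstruct lifts of smooth proper varieties.

\begin{rem}
Our results are set-theoretic. The lifts of surfaces constructed here usually have non-reduced special fibers, and we do not determine the smallest possible multiplicity.
\end{rem}

\section{Preliminaries}

\subsection{Notation and conventions}
The field $k$ is as in the introduction. We write $k^{\circ\circ}$ for the maximal ideal of $k^\circ$, and we fix a nonzero $\varpi\in k^{\circ\circ}$. A \emph{variety} is an integral separated scheme of finite type over a field. Analytic spaces are those of Berkovich \cite{Ber}. Formal models are quasi-compact admissible formal $k^\circ$-schemes as in \cite{Bos}. The restriction of a function $f$ on such a formal scheme to the special fiber is denoted by $\tilde f$.

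\subsection{Residue fields}\label{fields}
Every finite extension of $\tk$ is the residue field of a finite extension of $k$; see the proof of \cite[Lemma 4.3]{GR}.

Let $F\subset\tk$ be a finitely generated subfield. In equal characteristic, $F$ lifts to a subfield of $k^\circ$. In mixed characteristic, $F$ is the residue field of a complete discretely valued subfield of $k$. To see this, lift a separating transcendence basis of $F$ over the prime field to $k^\circ$, and then lift a primitive element by Hensel's lemma.

\subsection{Formal models}\label{models}
Let $\fX$ be a formal model of $X$. The map $\red\colon X\to\fX_s$ is surjective and functorial. The closure in $\fX$ of a Zariski-closed subspace $Y\subset X$ is a formal model of $Y$ whose special fiber has support $\red(Y)$. In particular, $\red(Y)$ is closed. If $Y$ has pure dimension $m$, then so has $\red(Y)$. For these facts, see \cite[Section 2]{GRW} and \cite[Section 3]{GR}.

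If $\fX$ is affine and $X$ is pure dimensional, then the points of the Shilov boundary of $X$ reduce to generic points of $\fX_s$. Indeed, they reduce to generic points of the canonical reduction \cite[Proposition 2.4.4]{Ber}, which is finite over $\fX_s$ and of the same pure dimension.

\begin{lem}\label{cut}
Let $\fX$ be an affine formal model of $X$, let $Y\subset X$ be Zariski-closed of pure dimension $m$, and let $f\in\sO(\fX)$. Suppose that $\tilde f$ does not vanish identically on any irreducible component of $\red(Y)$. Then $Y\cap\{f=0\}$ is empty or of pure dimension $m-1$, and
\[ \red(Y\cap\{f=0\})=\red(Y)\cap\{\tilde f=0\}. \]
\end{lem}

\begin{proof}
We may assume that $Y=X$. By~\ref{models}, the function $f$ does not vanish identically on any component of $X$, which gives the dimension. The inclusion $\subset$ is clear. Let $\fU$ be an affine formal open subset disjoint from the closed set $\red(\{f=0\})$. Then $f$ is invertible on $\fU_\eta$, and $|f|=1$ on the Shilov boundary of $\fU_\eta$. Hence $|1/f|\leq1$ on $\fU_\eta$, so $|f|=1$ there. As the reduction map is surjective, $\tilde f$ has no zero on $\fU_s$.
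\end{proof}

\section{The global lifting theorem}

The case $U=X$ of the following result is Theorem~\ref{intro-global}.

\begin{thm}[Global Lifting Theorem]\label{global}
Let $X=\mathscr M(\mathscr A)$ be a strictly $k$-affinoid space, let $U\subset X$ be a compact strictly analytic domain with formal model $\fU$, and let $W\subset\fU_s$ be a closed subvariety of dimension $d$. Then there is an irreducible Zariski-closed subspace $Y\subset X$ of dimension $d$ such that $W$ is an irreducible component of $\red_\fU(Y\cap U)$.
\end{thm}

\begin{proof}
By Raynaud's theory \cite[Section 8.4]{Bos}, there are an admissible blowing up $\fX'$ of an affine model of $X$, a formal open subset $\fU'\subset\fX'$ with generic fiber $U$, and a morphism of models $\fU'\to\fU$. As in the proof of \cite[Theorem 4.1]{GR}, we choose a closed point $\xi$ in the fiber of $\fU'_s$ over the generic point of $W$. Its closure has dimension $d$.

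Let $Y\subset X$ be an irreducible Zariski-closed subspace of minimal dimension with $\xi\in\red_{\fX'}(Y)$. Then $\dim(Y)\geq d$. Suppose that the inequality is strict. Let $\fV$ be a standard affine chart of the blowing up containing $\xi$. Its generic fiber is a rational domain, so there is $g\in\mathscr A$, invertible on $\fV_\eta$, such that $\mathscr A[1/g]$ has dense image in $\sO(\fV_\eta)$. By prime avoidance, there is $f\in\sO(\fV)$ such that $\tilde f$ vanishes at $\xi$, but not identically on any component of $\red_{\fX'}(Y)\cap\fV_s$. A small perturbation of $f$ does not change $\tilde f$, so we may take $f=h/g^e$ with $h\in\mathscr A$. By Lemma~\ref{cut}, the set $Y\cap\{h=0\}$ is a proper Zariski-closed subset of $Y$ whose reduction contains $\xi$. This contradicts minimality.

Hence $\dim(Y)=d$. The closed set $\red_\fU(Y\cap U)$ has pure dimension $d$ and contains the generic point of $W$, which proves the theorem.
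\end{proof}

We refer to \cite[Section 5]{GR} for semipositive $\mathbf R$-PL functions. They occur only in the next corollary.

\begin{cor}\label{curves}
An $\mathbf R$-PL function $h$ on a strictly $k$-affinoid space $X$ is semipositive if and only if its restriction to every irreducible Zariski-closed curve in $X$ is semipositive.
\end{cor}

\begin{proof}
We use three facts from \cite[5.8, 7.1, 7.4, 7.6]{GJR}. Semipositivity is stable under pullback. Every point has a strictly affinoid neighborhood $U$ on which $h$ is given by a model $(\fU,\fL)$ of $(U,\sO_U)$ with real coefficients. Finally, the function given by a model $\fL$ is semipositive if and only if $\fL$ has nonnegative degree on all proper curves in the special fiber.

The first fact gives one implication. For the other, let $W\subset\fU_s$ be a proper curve and let $Y$ be the curve from Theorem~\ref{global}. Then $h|_{Y\cap U}$ is semipositive, and $W$ lies in the closure of $Y\cap U$ in $\fU$. Hence $\deg_\fL(W)\geq0$.
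\end{proof}

\section{The number of components of a lift}

In this section, we prove Theorem~\ref{intro-count}.

\begin{prop}\label{count}
Let $\fX$ be an affine formal model of a space $X$ of pure dimension $n$, and suppose that $\fX_s$ has $r$ geometric irreducible components. Then every closed subvariety $W\subset\fX_s$ has a lift whose reduction has at most $r+1$ irreducible components.
\end{prop}

\begin{proof}
Let $d=\dim(W)$. If $d=0$, then any lift is a single point. If $d=n$, then a component of $X$ will do. Assume that $0<d<n$. Over an algebraic closure of $\tk$, let $V_1,\dots,V_r$ be the components of the special fiber and let $W_0$ be a component of $W$. Choose generators $g_i$ of the ideal of $W_0$ and generators $x_j$ of the coordinate ring of the special fiber. The functions $g_i$ and $g_ix_j$ define an immersion of the complement of $W_0$ into a projective space. Let $\tilde f_1,\dots,\tilde f_{n-d}$ be general linear combinations of them. By Bertini's theorem \cite[Corollaire 6.7]{Jou}, the common zero set of the first $i$ of these has pure dimension $n-i$, and the common zero set of all of them meets each $V_j\setminus W_0$ in an irreducible set. Here we use $d\geq1$.

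The $\tilde f_i$ are defined over the residue field of a finite extension $k'$ of $k$. Lift them to functions $f_i$ on $\fX\hat\otimes_{k^\circ}k'^\circ$. By repeated use of Lemma~\ref{cut}, the common zero set of the $f_i$ in $X_{k'}$ has pure dimension $d$, and it reduces to the common zero set of the $\tilde f_i$. Its image in $X$ is Zariski-closed of pure dimension $d$, and the reduction of this image is the union of $W$ and at most $r$ other irreducible sets. One of the components of the image is the required lift.
\end{proof}

\begin{ex}\label{sharp}
Let $1\leq d\leq n-1$, and let $a_1,\dots,a_{r-1}\in k^\circ$ have distinct nonzero residues. Let $\fX\subset\Spf k^\circ\langle x,y,t,z_1,\dots,z_{n-2}\rangle$ be the hypersurface
\[ (y^2+xy-x^3)\prod_{i=1}^{r-1}(x-a_i)=\varpi. \]
Its special fiber has $r$ geometric components. Let $W\subset\fX_s$ be the $d$-dimensional subvariety given by $x=t^2+t$, $y=tx$ and $z_j=0$ for $j\geq d$. We claim that the reduction of any lift $Y$ of $W$ has at least $r$ other components.

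The function $x-a_i$ is invertible on $Y$, and its reduction has a zero on $W$. By Lemma~\ref{cut}, it vanishes on a component of $\red(Y)$. This gives $r-1$ distinct components, none of which contains the origin.

Suppose that $W$ is the only component through the origin. We pull back to the finite flat double cover of $\fX$ given by $s^2+s=x$. The preimage of $Y$ reduces to the preimage of $\red(Y)$. Near the point $s=0$ over the origin, the latter is the copy of $W$ given by $s=t$. Since
\[ y^2+xy-x^3=(y-sx)(y+(1+s)x), \]
the function $y+(1+s)x$ is invertible on the generic fiber. On the copy of $W$ it equals $(1+2t)(t^2+t)$, which vanishes at $t=0$ but not identically. This contradicts Lemma~\ref{cut} on a small affine neighborhood of the point, and the claim follows.
\end{ex}

\section{The exact lifting theorem}

Here we prove the existence statements in Theorems~\ref{intro-exact} and~\ref{intro-codim}. We say that $\fX$ is \emph{smooth along $W$} if $W$ lies in a formal open subset which is smooth over $k^\circ$.

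\begin{thm}[Exact Lifting Theorem]\label{exact}
Let $\fX$ be an affine admissible formal $k^\circ$-scheme which is smooth along a closed subvariety $W\subset\fX_s$ of dimension $d$.
\begin{enumerate}
\item If $\operatorname{char}(k)=\operatorname{char}(\tk)$ or $d\leq2$, then $W$ has an exact lift.
\item If $\fX$ is smooth of pure relative dimension $n\leq d+1$, then $W$ has an exact lift.
\item Every point of $W$ outside a closed subset of codimension at least three has an affine formal open neighborhood $\fU$ such that $W\cap\fU_s$ has an exact lift to $\fU_\eta$.
\end{enumerate}
\end{thm}

We first show that the problem does not depend on the embedding of $W$.

\begin{defn}
A \emph{liftable cover} of an affine $\tk$-variety $W$ is an affine admissible formal $k^\circ$-scheme $\fS$ with a finite surjective $\tk$-morphism $(\fS_s)_{\rm red}\to W$.
\end{defn}

\begin{lem}\label{intrinsic}
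Let $\fX$ be affine and let $W\subset\fX_s$ be a closed subvariety. If $W$ has an exact lift, then it has a liftable cover. The converse holds if $\fX$ is smooth along $W$.
\end{lem}

\begin{proof}
The closure of an exact lift in $\fX$ is a liftable cover. Conversely, let $\fS=\Spf(B)$ be a liftable cover and write $\fX=\Spf(A)$. Note that $(\fS_s)_{\rm red}=\Spec(B/\varpi)_{\rm red}$ maps to the smooth locus of $\fX$. As $A/\varpi$ is finitely presented over $k^\circ/\varpi$, this morphism extends to the closed subscheme of $\Spec(B/\varpi)$ defined by some finitely generated ideal of nilpotent elements. By smoothness, it extends to $\Spec(B/\varpi)$, and then successively to all $\Spec(B/\varpi^m)$. We get a morphism $\fS\to\fX$.

The algebra $B/\varpi$ is of finite type over $A/\varpi$. It is integral over $A/\varpi$, since this holds modulo nilpotents. Hence it is finite, and $B$ is finite over $A$ by completeness. The image of $\fS_\eta$ in $\fX_\eta$ is therefore Zariski-closed. Its reduction is the image $W$ of $\fS_s$. One of its irreducible components is an exact lift.
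\end{proof}

\begin{prop}\label{surfaces}
Suppose that $k$ has mixed characteristic $(0,p)$. Let $W$ be an affine $\tk$-variety and let $\lambda\colon W\to\bA^m_\tk$ be a dominant morphism whose generic fiber has dimension at most two. Then $\lambda^{-1}(U)$ has a liftable cover for some nonempty principal open subset $U\subset\bA^m_\tk$.
\end{prop}

\begin{proof}
The data are defined over a finitely generated subfield of $\tk$, and liftable covers are stable under extension of the ground field. By~\ref{fields}, we may assume that $k$ is discretely valued.

\medskip\noindent\textbf{A resolution.}
Consider a reduced irreducible component of the geometric generic fiber of $\lambda$. By resolution of surface singularities \cite{Lip}, it has a projective resolution whose contracted curves form a simple normal crossings divisor. Their intersection matrix is negative definite, so they support an effective divisor $D$ with $\sO(-D)$ ample. Replacing $D$ by a multiple, we have $H^1(\sO(-D))=0$. If no curve is contracted, then the resolution is affine and we take $D=0$.

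These data, including the components of $D$ and their image points, are defined over a finite extension $L$ of $\tk(\bA^m)$. After enlarging $L$, it is separably generated over a finite extension of $\tk$, which is the residue field of a finite extension $k'$ of $k$. Let $T$ be the normalization in $L$ of a small principal open subset $U\subset\bA^m_\tk$. Then $T$ is affine and smooth over $\widetilde{k'}$, and by spreading out we obtain:
\begin{itemize}
\item a closed subvariety $V\subset W\times_{\bA^m}T$ which is finite and surjective over $\lambda^{-1}(U)$;
\item a projective birational morphism $V'\to V$ with fibers of dimension at most one, such that $V'$ is smooth over $T$;
\item an effective divisor $D$ on $V'$, supported on a relative simple normal crossings divisor, such that $H^1(V',\sO(-D))=0$ and each connected component of $D_{\rm red}$ maps into a section of $V\to T$.
\end{itemize}
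Since $k'^\circ$ is finite over $k^\circ$, it is enough to find a liftable cover of $V$ over $k'$. We may thus assume that $k'=k$. Let $\pi$ be a uniformizer.

\medskip\noindent\textbf{Lifting the resolution.}
Lift $T$ to a smooth affine formal $k^\circ$-scheme $\mathfrak T$. The obstructions to lifting the pair $(V',D_{\rm red})$ over $\mathfrak T$ from one power of $\pi$ to the next lie in $H^2(V',T_{V'/T}(-\log D_{\rm red}))$; see \cite[Proposition 3.14]{Kat}. This group is zero, as $V$ is affine and the fibers of $V'\to V$ have dimension at most one. We obtain a smooth formal $\mathfrak T$-scheme $\fV$ lifting $V'$ and a relative effective Cartier divisor $\fD$ lifting $D$.

The \v Cech complex of $\sO(-\fD)$ for a finite affine cover consists of $\pi$-adically complete torsion-free modules, and modulo $\pi$ its first cohomology vanishes. By successive approximation, we get $H^1(\fV,\sO(-\fD))=0$. Set $S=H^0(\fV,\sO)$. It follows that the maps
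\begin{equation}\label{surj}
S\longrightarrow H^0(\fD,\sO)\qquad\text{and}\qquad H^0(\fV,\sO(-\fD))\longrightarrow H^0(V',\sO(-D))
\end{equation}
are surjective. The ring $S$ is $\pi$-adically complete and torsion-free, and $S/\pi$ is a $\tk$-subalgebra of the finite $\sO(V)$-algebra $\sO(V')$.

\medskip\noindent\textbf{Lifting powers of functions.}
Let $x_1,\dots,x_N$ generate $\sO(V)$ over $\tk$. On each connected component of $D$, the function $x_i$ differs from an element of $\sO(T)$ by a nilpotent function. For a large power $q$ of $p$, the restriction of $x_i^q$ to each connected component of $D$ therefore comes from $\sO(T)$. So $x_i^q|_D$ lifts to $\fD$. Using both surjections in \eqref{surj}, we find $s_i\in S$ lifting $x_i^q$.

Since $\sO(V')$ is finite over its subring $\tk[x_1^q,\dots,x_N^q]$, so is $S/\pi$. Hence $S$ is an admissible $k^\circ$-algebra with $\dim(S/\pi)=\dim(V)$. The same is true of the finite free $S$-algebra
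\[ B=S[y_1,\dots,y_N]/(y_1^q-s_1,\dots,y_N^q-s_N). \]
If a polynomial $P$ over $\tk$ satisfies $P(x)=0$ on $V$, then $P(y)^q\in B/\pi$ is the image of $P(x)^q=0\in S/\pi$. So $x_i\mapsto y_i$ defines a $\tk$-morphism $\Spec(B/\pi)_{\rm red}\to V$. It is finite, because $B/\pi$ is finite over the subalgebra generated by the $y_i$. It is surjective by dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
In equal characteristic, $W$ is the base change of a variety $W_F$ over a finitely generated field $F$, and $F$ lifts to $k^\circ$ by~\ref{fields}. The formal completion of $W_F\otimes_Fk^\circ$ is a liftable cover. In mixed characteristic and for $d\leq2$, we apply Proposition~\ref{surfaces} with $m=0$. Now (1) follows from Lemma~\ref{intrinsic}.

For (3), we may assume that $d\geq3$ and that $k$ has mixed characteristic. The set of points having a neighborhood as required is open. Let $\xi\in W$ have codimension at most two. Choose $\lambda\colon W\to\bA^{d-2}_\tk$ mapping $\xi$ to the generic point. The set $\lambda^{-1}(U)$ from Proposition~\ref{surfaces} contains $\xi$, and it equals $W\cap\fU_s$ for a principal formal open subset $\fU$. We conclude again by Lemma~\ref{intrinsic}.

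In (2), the case $d=n$ is clear, since $W$ is then a connected component of $\fX_s$. If $d=n-1$, then $W$ is the zero set of a section of a line bundle on $\fX_s$. Finite projective modules lift along nil ideals and along complete ideals. Hence the line bundle and its section lift to $\fX$. By Lemma~\ref{cut}, applied on a trivializing cover, the zero set of the lifted section in $\fX_\eta$ reduces to $W$. Any of its irreducible components is an exact lift.
\end{proof}

\section{Cup products in characteristic zero}

The obstruction to exact lifting rests on two lemmas about complex varieties. On a smooth projective surface, we represent a class in $H^1(-,\bC)$ by the sum of a holomorphic and an antiholomorphic $1$-form.

\begin{lem}\label{negativity}
Let $f\colon T\to Y$ be a projective birational morphism from a smooth complex threefold to an affine variety, and let $z\in Y(\bC)$. Let $D$ be a complex linear combination of prime divisors contained in $f^{-1}(z)$. If the class of $D$ in $H^2(f^{-1}(z),\bC)$ is $a\cup b$ for some $a,b\in H^1(f^{-1}(z),\bC)$, then $D=0$.
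\end{lem}

\begin{proof}
Let $\overline D$ be obtained from $D$ by conjugating the coefficients. Since $D$ has proper support, the intersection number $D\cdot\overline D\cdot H$ is defined for every divisor $H$ on $T$, and it vanishes if $H$ is principal. We claim that it is nonpositive for every prime divisor $H$. We compute it on a resolution $H'$ of $H$.

Suppose that $H\subset f^{-1}(z)$. On $H'$, write $a=a'+a''$ and $b=b'+b''$ with $a',b'$ holomorphic and $a'',b''$ antiholomorphic. The class of $D$ has type $(1,1)$, so $a'\wedge b'=0$ and $a''\wedge b''=0$ as forms. At each point, $\omega=a\wedge b$ is therefore of the form $\alpha\wedge\overline\beta$ for covectors $\alpha,\beta$ of type $(1,0)$. Then
\[ \omega\wedge\overline\omega=-(i\alpha\wedge\overline\alpha)\wedge(i\beta\wedge\overline\beta)\leq0, \]
and we get $D\cdot\overline D\cdot H=\int_{H'}\omega\wedge\overline\omega\leq0$.

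If $H\not\subset f^{-1}(z)$, then $D|_{H'}$ is supported in a fiber of the nonconstant proper morphism $H'\to Y$. The intersection form on such divisors is negative semidefinite, and it is negative definite if $\dim f(H)=2$ \cite[III.2.1, III.8.2]{BHPV}. This proves the claim.

Suppose that $D\neq0$, and let $H_0$ be a general hyperplane section of $T$. Then $D|_{H_0}\neq0$ and $\dim f(H_0)=2$, so $D\cdot\overline D\cdot H_0<0$. If $h\neq0$ is a regular function on $Y$ vanishing on $f(H_0)$, then the claim gives $0=D\cdot\overline D\cdot\dv(f^*h)<0$, which is absurd.
\end{proof}

The next proof uses the argument of Castelnuovo--de Franchis and the classical fact that a planar $3$-web has at most one abelian relation up to scaling.

\begin{lem}\label{web}
Let $G$ be a smooth connected projective complex surface. Let $H$ be a complex symplectic vector space of dimension at least four, let $H_0\subset H$ be a subspace of dimension two, and let $\gamma_3,\gamma_4,\gamma_5\in{\rm GL}(H_0)$ with $\gamma_3=1$. Suppose that there are linear maps $\varepsilon_1,\dots,\varepsilon_5\colon H\to H^1(G,\bC)$ with the following properties:
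\begin{enumerate}
\item $\varepsilon_i(a)\cup\varepsilon_i(b)=0$ for all $i$ and all orthogonal $a,b\in H$;
\item $\varepsilon_m(e)=\varepsilon_1(e)+\varepsilon_2(\gamma_me)$ for $e\in H_0$ and $m=3,4,5$;
\item $\varepsilon_1(e)\cup\varepsilon_1(e')\cup\varepsilon_2(e)\cup\varepsilon_2(e')\neq0$ for a basis $e,e'$ of $H_0$.
\end{enumerate}
Then $\gamma_4$ and $\gamma_5$ commute.
\end{lem}

\begin{proof}
Let $u_i(a)$ be the holomorphic part of $\varepsilon_i(a)$. By (1), we have $u_i(a)\wedge u_i(b)=0$ for orthogonal $a,b$. We claim that this holds for all $a,b$. Otherwise, $u_i$ induces a surjection from $H$ onto the holomorphic cotangent space at some point. Let $H'$ be its kernel, which has codimension two. For $a\notin H'$, the hyperplane $a^\perp$ is contained in $H'+\bC a$, so they are equal. Thus $H'$ is orthogonal to all $a\notin H'$, and hence to $H$. This is impossible as $H'\neq0$.

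By (3), there is a point $x\in G$ at which the four $1$-forms in (3) are linearly independent. Their holomorphic parts span the holomorphic cotangent space at $x$. By the claim, the values of $u_1(H_0)$ and of $u_2(H_0)$ at $x$ are then two different lines. Fix $m\in\{3,4,5\}$ and choose $e\in H_0$ such that $\omega_1=u_1(e)$ and $\omega_2=u_2(\gamma_me)$ are independent at $x$. For any $e'\in H_0$, we have $u_1(e')=h_1\omega_1$ and $u_2(\gamma_me')=h_2\omega_2$ with $h_1,h_2$ holomorphic near $x$. By (2),
\[ 0=u_m(e)\wedge u_m(e')=(h_2-h_1)\,\omega_1\wedge\omega_2, \]
so $h_1=h_2$. Holomorphic forms on $G$ are closed, so $dh_1\wedge\omega_1=dh_1\wedge\omega_2=0$. Hence $h_1$ is constant near $x$. By the identity theorem, the maps $u_1$ and $u_2\circ\gamma_m$ on $H_0$ have the same kernel, and this kernel is a line $L'$.

The case $m=3$ shows that $L'$ is also the kernel of $u_2|_{H_0}$. Therefore $\gamma_4$ and $\gamma_5$ preserve $L'$. By the same argument for the antiholomorphic parts, they preserve the line $L''\subset H_0$ on which the antiholomorphic part of $\varepsilon_1$ vanishes. By (3), the map $\varepsilon_1|_{H_0}$ is injective, so $L'\neq L''$. Thus $\gamma_4$ and $\gamma_5$ are simultaneously diagonalizable.
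\end{proof}

\section{A three-dimensional cone which does not lift}

In this section, $\Lambda$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ of characteristic zero, and algebraically closed residue field $\kappa\supset\overline\bF_p$. Varieties over $\overline\bF_p$ are viewed over $\kappa$ by base change.

\subsection{The cone}\label{cone}
Let $E$ be a supersingular elliptic curve over $\overline\bF_p$. Choose endomorphisms $\gamma_4,\gamma_5$ of $E$ which do not commute, and set $\gamma_3=1$. Let $\sigma\colon C\to E$ be a finite morphism from a smooth projective curve of genus at least two. Let $Z$ be a reduced irreducible component of
\begin{equation}\label{defZ}
\bigl\{(c_1,\dots,c_5)\in C^5\mid\sigma(c_m)=\sigma(c_1)+\gamma_m\sigma(c_2)\text{ for }m=3,4,5\bigr\},
\end{equation}
with projections $p_i\colon Z\to C$. The scheme \eqref{defZ} is finite and flat over $A=E\times E$, so $q=(\sigma p_1,\sigma p_2)\colon Z\to A$ is finite and surjective. Choose an ample line bundle $\Theta$ on $A$ and an embedding $Z\subset\bP^l$ with $\sO_Z(1)=q^*\Theta$ and $l\geq5$. Let $N\subset\bA^{l+1}$ be the affine cone over the surface $Z$.

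\begin{thm}\label{nonlift}
Let $\cY$ be a flat $\Lambda$-scheme of finite type whose special fiber has pure dimension three. Then the image of a quasi-finite $\kappa$-morphism $(\cY_s)_{\rm red}\to N$ does not contain the vertex.
\end{thm}

Until the end of the proof, we assume that some point $y\in\cY_s$ maps to the vertex. We fix a prime $\ell\neq p$ and write $H^i(-)$ for \'etale cohomology with coefficients in $\bQ_\ell$. Tate twists are trivialized by a choice of roots of unity in $\Lambda$. We also fix an embedding $\bQ_\ell\subset\bC$. Any finite collection of $\overline K$-varieties and morphisms is defined over an algebraically closed subfield which embeds into $\bC$. By the comparison theorems, we may thus apply Lemmas~\ref{negativity} and~\ref{web} over $\overline K$.

\subsection{A regular model}\label{setup}
We may assume that $\cY$ is affine and integral. By de Jong's theorem \cite[Theorem 6.5]{dJ}, there is a projective, surjective, generically finite morphism $g\colon\cT\to\cY$ with $\cT$ regular and integral. Replacing $\cY$ by the Stein factorization and shrinking it, we may assume that $\cY$ is normal, that $g$ is birational, and that $y$ is the only point over the vertex. The generic fiber $\cT_K$ is smooth of dimension three. The set $\Sigma_0\subset\cY_K$ of points over which $g$ has a two-dimensional fiber consists of finitely many closed points.

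Let $S$ be the spectrum of the henselization of $\sO_{\cY,y}$. It is an excellent, normal, strictly henselian local scheme of dimension four. Set $\cT_S=\cT\times_\cY S$, and let $F\subset\cT_S$ be the fiber over $y$. Let $\Sigma\subset S$ be the union of $\{y\}$ and the preimage of the closure of $\Sigma_0$ in $\cY$. This closure is quasi-finite over the henselian ring $\Lambda$, so $\Sigma$ is finite over $\Lambda$ and meets $S_s$ only in $y$. The preimage $B\subset\cT_S$ of $\Sigma$ is therefore projective over $\Lambda$, and its special fiber has support $F$. We set
\[ \cT'=\cT_S\setminus B,\qquad\text{so that}\qquad\cT'_s=(\cT_S)_s\setminus F. \]
The scheme $(\cT'_s)_{\rm red}$ maps to the complement of the vertex in $N$, and hence to $Z$. This gives a ring homomorphism $\rho\colon H^*(Z)\to H^*(\cT'_s)$ with $\rho(c_1(\sO_Z(1)))=0$.

Let $\cD$ be the finite set of prime divisors of $\cT_S$ contained in $B$. A divisor $\Gamma\in\cD$ is either \emph{vertical}, which means that $\Gamma\subset F$, or \emph{horizontal}, which means that it is flat over $\Lambda$. In the second case, $\Gamma_K$ is a two-dimensional component of the fiber over a point of $\Sigma\setminus\{y\}$.

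\medskip
We need the following local Lefschetz theorem.

\begin{lem}\label{lefschetz}
The map $H^i(\cT')\to H^i(\cT'_s)$ is bijective for $i=1$ and injective for $i=2$.
\end{lem}

\begin{proof}
For any $\Lambda$-scheme, let $j$ and $\iota$ denote the inclusions of the generic and the special fiber. By d\'evissage and passage to the limit, it is enough to show that $H^m(\cT',j_!\bF_\ell)=0$ for $m\leq2$.

Let $\cK$ be the derived direct image of $\bF_\ell$ under $\cT_K\setminus g^{-1}(\Sigma_0)\to\cY_K$. Over $\cY_K\setminus\Sigma_0$, the fibers of $g$ have dimension at most one, and they are finite outside a set of dimension at most one. So $g$ is semismall there, and $Rg_*\bF_\ell[3]$ is perverse on $\cY_K\setminus\Sigma_0$. The derived direct image under an open immersion is left $t$-exact for the perverse $t$-structure. Hence $\cK[3]\in{}^pD^{\geq0}(\cY_K)$.

The nearby cycle functor $R\Psi$ is $t$-exact for the perverse $t$-structures (\cite[4.4.2]{BBD}, \cite[Corollaire 4.5]{Ill}). It follows that the local cohomology $H^m_y(\cY_s,R\Psi\cK)$ vanishes for $m\leq2$. Since $\iota^*Rj_*\cK=R\Gamma({\rm Gal}(\overline K/K),R\Psi\cK)$, we get
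\[ H^m_y(\cY_s,\iota^*Rj_*\cK)=0\qquad(m\leq2). \]
Consider the triangle $j_!\cK\to Rj_*\cK\to\iota_*\iota^*Rj_*\cK$. The stalk of its first term at $y$ is zero, and so is the local cohomology of its second term at $y$. Therefore
\[ H^m(S\setminus\{y\},j_!\cK)=H^{m+1}_y(\cY,j_!\cK)=H^m_y(\cY_s,\iota^*Rj_*\cK)=0\qquad(m\leq2). \]
Finally, the derived direct image of $j_!\bF_\ell$ under $\cT'\to S\setminus\{y\}$ is $j_!\cK$. Indeed, it restricts to $\cK$ on $S_K$. It vanishes along $S_s\setminus\{y\}$ by proper base change, as the morphism is proper over the open neighborhood $S\setminus\Sigma$ of this set.
\end{proof}

We view the elements of $\bQ_\ell^\cD$ as divisors on $\cT_S$ and write $[D]\in H^2(\cT_S)$ for the class of such a divisor $D$.

\begin{lem}\label{divisors}
Let $D\in\bQ_\ell^\cD$.
\begin{enumerate}
\item If $[D]=a\cup b$ with $a,b\in H^1(\cT_S)$, then $D$ has no horizontal component.
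\item If $[D]=0$, then $D=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi\in\Sigma\setminus\{y\}$. A $\overline K$-point over $\xi$ gives a closed point $z\in\cY_{\overline K}$. The strict localizations of $S$ and of $\cY_{\overline K}$ at these geometric points agree. Over this strict localization, $D$ pulls back to a linear combination of the prime divisors of $\cT_{\overline K}$ lying over $z$. The coefficient of every horizontal $\Gamma$ over $\xi$ occurs in it. So (1) follows from Lemma~\ref{negativity}, applied over the connected component of $\cY_{\overline K}$ containing $z$.

In (2), the divisor $D=\sum c_\Gamma\Gamma$ is vertical by (1), and it has degree zero on every curve in $F$. We now use the standard negativity argument. The conditions on the degrees are linear equations with integer coefficients. If they have a nonzero solution, then we may assume that all $c_\Gamma$ are rational and that one of them is positive. For each vertical $\Gamma$, choose a prime divisor of $\cT_S$ which meets $\Gamma$ and is not contained in $F$. Let $h\neq0$ be a function on $S$ vanishing on the images of these divisors. The multiplicity $m_\Gamma$ of each vertical $\Gamma$ in $\dv(h)$ is positive. Let $t>0$ be the maximum of the $c_\Gamma/m_\Gamma$, attained at $\Gamma_0$. Then $t\dv(h)-D$ is an effective $\bQ$-divisor whose support meets the projective variety $\Gamma_0$ without containing it. It has positive degree on some curve in $\Gamma_0$, which is a contradiction.
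\end{proof}

\subsection{Extension of cohomology classes}\label{extension}
Since $\cT_S$ is regular, Kummer theory gives $H^1_B(\cT_S,\mu_{\ell^e})=0$ and $H^2_B(\cT_S,\mu_{\ell^e})=(\bZ/\ell^e)^\cD$. The groups $H^i(\cT_S,\mu_{\ell^e})=H^i(F,\mu_{\ell^e})$ are finite, so in the limit we get an exact sequence
\[ 0\to H^1(\cT_S)\to H^1(\cT')\to\bQ_\ell^\cD\to H^2(\cT_S)\to H^2(\cT'). \]
By Lemmas~\ref{lefschetz} and~\ref{divisors}(2), the map $H^1(\cT_S)\to H^1(\cT'_s)$ is bijective, and the kernel of $H^2(\cT_S)\to H^2(\cT'_s)$ is spanned by the classes $[\Gamma]$ with $\Gamma\in\cD$. Hence there is a unique linear map
\[ \varepsilon\colon H^1(Z)\longrightarrow H^1(\cT_S) \]
whose restriction to $\cT'_s$ is $\rho$. If $a\cup b=0$ in $H^2(Z)$, then $\varepsilon(a)\cup\varepsilon(b)=[D]$ for some $D\in\bQ_\ell^\cD$, and $D$ is vertical by Lemma~\ref{divisors}(1). Thus
\begin{equation}\label{isotropy}
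a\cup b=0\quad\Longrightarrow\quad\varepsilon(a)\cup\varepsilon(b)=0\ \text{ on the generic fiber of }\cT_S.
\end{equation}

As $H^*(A)$ is the exterior algebra on $H^1(A)$, the map $\varepsilon\circ q^*$ extends to a ring homomorphism $H^*(A)\to H^*(\cT_S)$. Let $\vartheta$ be the image of $c_1(\Theta)$. Its restriction to $\cT'_s$ is $\rho(c_1(\sO_Z(1)))=0$, and $A$ is a surface. We conclude that
\begin{equation}\label{theta}
\vartheta=\sum_{\Gamma\in\cD}c_\Gamma[\Gamma]\quad\text{with }c_\Gamma\in\bQ_\ell,\qquad\text{and}\qquad\vartheta^3=0.
\end{equation}
The next lemma shows that the singularity of the cone persists in the generic fiber.

\begin{lem}\label{persist}
There is a horizontal $\Gamma\in\cD$ such that $\vartheta^2$ has nonzero degree on $\Gamma_{\overline K}$.
\end{lem}

\begin{proof}
Write $\dv(\pi)=\sum_Pm_PP$ on $\cT_S$, with prime divisors $P$ and $m_P>0$. For $\Gamma\in\cD$, the intersection product $\Gamma\cdot P=P\cdot\Gamma$ is a class of $2$-cycles on the projective $\kappa$-scheme $F$. We use here the intersection theory of Cartier divisors on schemes of finite type over $S$ from \cite[Chapter ``Chow Homology and Chern Classes'']{Stacks}. Let $I(\Gamma,P)\in\bQ_\ell$ be the degree of $\vartheta^2$ on $\Gamma\cdot P$. We compute
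\[ I=\sum_{\Gamma,P}c_\Gamma m_PI(\Gamma,P) \]
in two ways.

First fix $\Gamma$. If it is vertical, then $\sum_Pm_PI(\Gamma,P)=0$, since $\dv(\pi)$ is principal. If it is horizontal, then this sum is the degree of $\vartheta^2$ on the cycle $[\Gamma_s]$. This equals the degree on $\Gamma_{\overline K}$, because the trace map of the flat proper morphism $\Gamma\to\Spec(\Lambda)$ commutes with base change \cite[XVIII, 2.9]{SGA4}. So it is enough to show that $I\neq0$.

Now fix $P$ and set $I_P=\sum_\Gamma c_\Gamma I(\Gamma,P)$. If $P\subset F$, then by \eqref{theta} the number $I_P$ is the degree of $\vartheta^3$ on $P$, which is zero. Suppose that $P\not\subset F$. The coordinates $x_0,\dots,x_l$ of $N$ pull back to functions on $P$ with common zero set $P\cap F$. Let $P'$ be the normalized blowing up of the ideal which they generate, and let $\Delta$ be its exceptional Cartier divisor. The $x_i$ define a morphism $\psi\colon P'\to Z$ with $\psi^*\sO_Z(1)=\sO(-\Delta)$. For $a\in H^1(Z)$, the classes $\varepsilon(a)$ and $\psi^*a$ agree on $P'\setminus\Delta$. They agree on $P'$, since $P'$ is normal. Therefore
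\[ \vartheta|_{P'}=\psi^*c_1(\sO_Z(1))=-[\Delta]. \]
Each $\Gamma|_{P'}$ is a Cartier divisor with support in the projective $\kappa$-scheme $\Delta_{\rm red}$. By the projection formula and commutativity, $I(\Gamma,P)=\Delta\cdot\Delta\cdot\Gamma|_{P'}$ is the degree of $[\Delta]\cup[\Gamma]$ on the cycle $\Delta$. Summing over $\Gamma$ and using \eqref{theta}, we find
\[ I_P=-\deg\bigl(c_1(\psi^*\sO_Z(1))^2\cap\Delta\bigr). \]
This is a nonpositive integer, and it is negative if $\psi(\Delta)=Z$.

It remains to find one $P$ with $\psi(\Delta)=Z$. Let $Q$ be a reduced irreducible component of $S_s$, and choose $P$ mapping onto $Q$. The local scheme $Q$ has dimension three, and the ideal $(x_0,\dots,x_l)$ is primary to its maximal ideal. The blowing up of this ideal is a closed subscheme of $Q\times Z$. Its exceptional divisor has dimension two, and hence has support $\{y\}\times Z$. As $P'$ maps onto this blowing up, we get $\psi(\Delta)=Z$. Thus $I$ is a negative integer.
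\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonlift}]
By Lemma~\ref{persist}, some irreducible component of some $\Gamma_{\overline K}$ has a projective resolution $G$ with $\vartheta^2|_G\neq0$. We apply Lemma~\ref{web} to
\[ H=H^1(C)\otimes\bC,\qquad H_0=\sigma^*H^1(E)\otimes\bC,\qquad\varepsilon_i(a)=\varepsilon(p_i^*a)|_G, \]
with the automorphisms of $H_0$ induced by the isogenies $\gamma_m$. Property (1) follows from \eqref{isotropy}. Property (2) follows from the equations \eqref{defZ}, as the pullback of a class in $H^1(E)$ is additive in the morphism to $E$. Property (3) holds because $H^4(A)$ is spanned by the product of a basis of $H^1(A)$ and $\vartheta^2|_G\neq0$. Hence $\gamma_4$ and $\gamma_5$ commute on $H^1(E)$. Since ${\rm End}(E)$ acts faithfully on $H^1(E)$, this contradicts their choice.
\end{proof}

\subsection{Projection to codimension two}\label{projection}
A general linear projection $Z\to\bP^4$ is a finite morphism which identifies only finitely many pairs of points. Indeed, the pairs of distinct points of $Z$ form a family of dimension four, and meeting a given line is a condition of codimension four on the center of the projection. Let $\nu\colon N\to\bA^5$ be the associated finite morphism of cones, and set $M=\nu(N)$. This is a three-dimensional cone over $\overline\bF_p$. The vertex is the only point over the origin, and $N\to M$ is bijective on $\kappa$-points over the complement of a finite union $M_1$ of lines.

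\begin{cor}\label{codimtwo}
Let $d\geq3$, and let $\cY$ be a flat $\Lambda$-scheme of finite type whose special fiber has pure dimension $d$. Then the image of a quasi-finite $\kappa$-morphism $(\cY_s)_{\rm red}\to M\times\bA^{d-3}$ does not contain the origin.
\end{cor}

\begin{proof}
Suppose that $y$ maps to the origin. We may assume that $\cY$ is affine. Lift the coordinates of $\bA^{d-3}$ to functions on $\cY$. Their zero set has an irreducible component whose local ring at $y$ has dimension at least four. The special fiber of this component is quasi-finite over $M$, so it has dimension at most three. Hence the reduced component is flat over $\Lambda$, and its special fiber has pure dimension three. Passing to its normalization, we may assume that $d=3$ and that $\cY$ is normal.

Let $Q=(\cY_s)_{\rm red}$, and let $Q_1\subset Q$ be the preimage of $M_1$, so that $\dim(Q_1)\leq1$. Let $Q'$ be the reduced closure of the preimage of $Q\setminus Q_1$ in $Q\times_MN$. Then $Q'$ has pure dimension three, and $Q'\to Q$ is finite and surjective. It is a universal homeomorphism over $Q\setminus Q_1$.

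We claim that every closed point $x\in Q$ has only one preimage. Grothendieck's connectedness theorem (\cite[XIII, 2.1]{SGA2}, \cite[19.2.12]{BS}) implies that the zero set of one element in the spectrum of a complete local domain of dimension four cannot be disconnected by removing a closed subset of dimension at most one. Since $\cY$ is normal and excellent, this applies to $\pi\in\widehat\sO_{\cY,x}$. So the complement of the preimage of $Q_1$ in $\Spec(\widehat\sO_{Q,x})$ is connected. It is homeomorphic to the disjoint union of the corresponding nonempty open subsets of $\Spec(\widehat\sO_{Q',x'})$, where $x'$ ranges over the preimages of $x$. This proves the claim.

Thus $Q'\to Q$ is a finite universal homeomorphism of reduced affine schemes, and every function on $Q'$ has a $p^e$-th power in $\sO(Q)$ for large $e$. Choose $e$ such that this holds for the coordinates $x_0,\dots,x_l$ of $N$ and such that $N$ is defined over $\bF_{p^e}$. The functions $x_i^{p^e}$ then define a quasi-finite $\kappa$-morphism $Q\to N$ which maps $y$ to the vertex. This contradicts Theorem~\ref{nonlift}.
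\end{proof}

\section{Failure of exact lifting}

In this section, $k$ has mixed characteristic $(0,p)$. To apply Corollary~\ref{codimtwo}, we have to pass from formal schemes over $k^\circ$ to schemes over a discrete valuation ring.

\begin{lem}\label{algebraize}
Let $\fS$ be an affine admissible formal $k^\circ$-scheme. Then there are a complete discrete valuation ring $\Lambda$ of characteristic zero, with algebraically closed residue field $\kappa\supset\tk$, and a flat $\Lambda$-scheme of finite type with special fiber $\fS_s\otimes_\tk\kappa$.
\end{lem}

\begin{proof}
Write $\fS=\Spf(\widehat P/(f))$, where $\widehat P$ is the $p$-adic completion of $P=k^\circ[x_1,\dots,x_m]$ and $f$ is a finite column vector. The relations among the entries of $f$ are generated by the rows of a finite matrix $g$ \cite[Section 7.3]{Bos}. Since $\widehat P/(f)$ has no $p$-torsion, these rows also generate the relations among the entries of $f$ modulo $p$.

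Let $P^h$ be the henselization of $P$ along $p$. We claim that there are $f',g'$ over $P^h$ with
\begin{equation}\label{approx}
g'f'=0,\qquad f'\equiv f,\qquad g'\equiv g\pmod p.
\end{equation}
The homomorphism $k[x]\to k\langle x\rangle=\widehat P[1/p]$ is regular, as $k[x]$ is excellent and the completed local rings at maximal ideals of $k\langle x\rangle$ are those of $k[x]$. By Popescu's theorem \cite{Pop}, it is a filtered colimit of smooth homomorphisms. So $(f,g)$ is the image of a solution of $gf=0$ in a smooth $k[x]$-algebra $R$ under a homomorphism $R\to k\langle x\rangle$. Elkik's approximation theorem, in the form \cite[Proposition 5.4.21]{GaRa}, says that the $P^h[1/p]$-points of a smooth affine $P^h[1/p]$-scheme are $p$-adically dense in its $\widehat P[1/p]$-points. We apply this to the base change of $\Spec(R)$. Since $P^h/p^e=\widehat P/p^e$ for all $e$, a close approximation has entries in $P^h$ and satisfies \eqref{approx}.

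The solution \eqref{approx} is defined over an \'etale $P$-algebra $P'$ with $P'/p=P/p$. Then $P'/(f')$ is a finitely presented $k^\circ$-algebra with special fiber $\fS_s$. We check that it is flat. If $ph=af'$ for some $h\in P'$ and a row vector $a$, then $a$ is a relation modulo $p$, so $a=bg'+pa'$ for row vectors $b,a'$. Hence $h=a'f'$. Thus $P'/(f')$ has no $p$-torsion, which means that it is flat over $k^\circ$.

By \cite[IV, 11.2.6]{EGA}, this algebra descends to a flat algebra of finite type over a finitely generated subring $R_0\subset k^\circ$. The localization of $R_0$ at $R_0\cap k^{\circ\circ}$ is dominated by a discrete valuation ring \cite[II, 7.1.7]{EGA}. We extend it to a complete discrete valuation ring $\Lambda$ whose residue field is algebraically closed and contains $\tk$, compatibly with the maps from $R_0$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. Base change to $\Lambda$ gives the required scheme.
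\end{proof}

Exact lifting now fails in every formal model of large enough dimension, whether it is smooth or not.

\begin{thm}\label{failure}
Let $k$ have mixed characteristic and let $3\leq d\leq n-2$.
\begin{enumerate}
\item There are a closed subvariety $W\subset\bA^n_\tk$ of dimension $d$ and a closed point $w\in W$ such that no affine open neighborhood of $w$ in $W$ has a liftable cover.
\item Every admissible formal $k^\circ$-scheme $\fX$ with $\dim(\fX_s)=n$ has a $d$-dimensional closed subvariety in its special fiber which has no exact lift.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Omega$ be an algebraic closure of $\tk$ and embed $\overline\bF_p$ into $\Omega$. Consider the cone $M'=M\times\bA^{d-3}\times\{0\}\subset\bA^n$ over $\overline\bF_p$. After a linear change of coordinates, it meets the first coordinate axis only in the origin. Choose $t\in\overline\bF_p$ such that $M'$ is defined over $\bF_p(t)$, and set $v=(t,0,\dots,0)$. Let $W$ and $w$ be the images of $(M'+v)_\Omega$ and $v$ in $\bA^n_\tk$. The set $W_\Omega$ is the union of the conjugates of $M'+v$ under the automorphisms $\tau$ of $\Omega/\tk$. If $\tau(t)=t$, then the conjugate is $M'+v$. Otherwise it meets the first axis only in $\tau(v)\neq v$. Hence $(W_\Omega)_{\rm red}$ agrees with $M'+v$ near $v$.

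Suppose that an affine open neighborhood of $w$ has a liftable cover $\fS$. Replacing $\fS$ by the closure of a suitable irreducible component of $\fS_\eta$, we may assume that $\fS_s$ has pure dimension $d$. Let $\cY$ be the $\Lambda$-scheme from Lemma~\ref{algebraize}, and embed $\Omega$ into $\kappa$ over $\tk$. After shrinking $\cY$ around a point over $v$, we get a quasi-finite morphism $(\cY_s)_{\rm red}\to M\times\bA^{d-3}$ whose image contains the origin. This contradicts Corollary~\ref{codimtwo} and proves (1).

For (2), choose an affine formal open subset $\fU\subset\fX$ with $\fU_s$ irreducible of dimension $n$. By Noether normalization, there is a finite surjective morphism $\fU_s\to\bA^n_\tk$. Let $W'\subset\fU_s$ be a closed subvariety mapping onto $W$. If the closure of $W'$ in $\fX_s$ had an exact lift $Y$, then the closure of $Y\cap\fU_\eta$ in $\fU$ would be a liftable cover of $W'$, and hence of $W$. This is excluded by (1).
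\end{proof}

\begin{proof}[Proof of Theorems~\ref{intro-exact} and~\ref{intro-codim}]
Theorem~\ref{intro-exact} follows from Theorem~\ref{exact}(1),(2) and Theorem~\ref{failure}(2). The first assertion of Theorem~\ref{intro-codim} is Theorem~\ref{exact}(3). For the second, take $d=3$ and $n=5$ in Theorem~\ref{failure}(1). The point $w$ has codimension three in $W$, and by Lemma~\ref{intrinsic} there is no exact lift over any affine formal open neighborhood of $w$ in $\Spf k^\circ\langle x_1,\dots,x_5\rangle$.
\end{proof}

\begin{thebibliography}{BHPV}

\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Ber]{Ber} V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

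\bibitem[Bos]{Bos} S.~Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. 2105, Springer, 2014.

\bibitem[BS]{BS} M.~Brodmann and R.~Sharp, \emph{Local cohomology}, Cambridge Univ. Press, 1998.

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II--IV}, Publ. Math. IH\'ES, 1961--1967.

\bibitem[GaRa]{GaRa} O.~Gabber and L.~Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[GJR]{GJR} W.~Gubler, P.~Jell and J.~Rabinoff, \emph{Forms on Berkovich spaces based on harmonic tropicalizations}, arXiv:2111.05741. Numbering as cited in \cite{GR}.

\bibitem[GK]{GK} W.~Gubler and K.~K\"unnemann, \emph{Positivity properties of metrics and delta-forms}, J. Reine Angew. Math. 752 (2019), 141--177.

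\bibitem[GR]{GR} W.~Gubler and J.~Rabinoff, \emph{On semipositive piecewise linear functions in non-archimedean analytic geometry}, arXiv:2503.05513.

\bibitem[GRW]{GRW} W.~Gubler, J.~Rabinoff and A.~Werner, \emph{Tropical skeletons}, Ann. Inst. Fourier 67 (2017), 1905--1961.

\bibitem[Hoc]{Hoc} M.~Hochster, \emph{An obstruction to lifting cyclic modules}, Pacific J. Math. 61 (1975), 457--463.

\bibitem[HZ]{HZ} R.~Hu and S.~Zhang, \emph{Non-liftable varieties via \'etale cohomology rings}, arXiv:2607.18588.

\bibitem[Ill]{Ill} L.~Illusie, \emph{Autour du th\'eor\`eme de monodromie locale}, Ast\'erisque 223 (1994), 9--57.

\bibitem[Jou]{Jou} J.-P.~Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Progr. Math. 42, Birkh\"auser, 1983.

\bibitem[Kat]{Kat} K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

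\bibitem[KS]{KS} N.~KC and A.~J.~Soto Levins, \emph{On liftings of modules of finite projective dimension}, arXiv:2404.17572.

\bibitem[Lip]{Lip} J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978), 151--207.

\bibitem[Pop]{Pop} D.~Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

\bibitem[PP]{PP} P.~Popescu-Pampu, \emph{On the cohomology rings of holomorphically fillable manifolds}, arXiv:0712.3484.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Exemples de vari\'et\'es projectives en caract\'eristique $p$ non relevables en caract\'eristique z\'ero}, Proc. Nat. Acad. Sci. USA 47 (1961), 108--109.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. 305, Springer, 1973.

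\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[vDdB]{vDdB} R.~van Dobben de Bruyn, \emph{A variety that cannot be dominated by one that lifts}, Duke Math. J. 170 (2021), 1251--1289.

\bibitem[Wah]{Wah} J.~Wahl, \emph{Equisingular deformations of normal surface singularities, I}, Ann. of Math. 104 (1976), 325--356.

\bibitem[Zha]{Zha} S.~Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.

\end{thebibliography}

\end{document}
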